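\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Complier stochastic direct and indirect effects under unmeasured confounding: identification and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instrument for the exposure is meant to protect a mediation analysis against unmeasured confounding. We determine how much protection it gives. We study complier stochastic direct and indirect effects with one binary instrument, a mediator with any finite number of levels, and a bounded outcome, under all eight patterns of unmeasured confounding among the exposure, mediator and outcome. The effects are point identified if and only if no chain of confounded pairs joins the mediator to the outcome. In particular, it is not enough that the mediator and outcome share no unmeasured cause. For four of the five unidentified patterns we give sharp bounds in closed form. In the fifth, the exposure is confounded separately with the mediator and with the outcome. There we give sharp bounds under single-world independence, and we prove that computing the sharp bounds under independent structural errors is strongly NP-hard. We also give an estimator of the identified effects that does not treat the mediator distribution as known.
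\end{abstract}

\section{Introduction}

A mediation analysis asks how much of the effect of an exposure is carried by an intermediate variable. Often the exposure cannot be randomized but an encouragement to take it can, as when a housing voucher is offered by lottery. The data are then $O=(W,A,Z,M,Y)$, consisting of covariates, an instrument, the exposure, the mediator and the outcome. The instrument identifies the total effect of $Z$ among compliers, whatever the unmeasured confounding \citep{air}. What it reveals about direct and indirect effects is less clear.

\citet{rsv} defined the complier stochastic direct effect (CSDE) for a binary mediator and expressed it as a ratio of two observed-data parameters. Their statistical model makes $(M,Y)$ independent of $A$ given $(Z,W)$, a restriction that unmeasured confounding of the exposure usually breaks. They left open the indirect effect, and estimation with an unknown mediator distribution. \citet{rwd} took up both questions using the same outcome regression, but their single-instrument formula can be biased under exposure--outcome confounding (Section~\ref{sec:ill}). \citet{yamamoto} identified natural effects among compliers by assuming that the mediator is ignorable within that latent group, and \citet{maiti} gave graphical sufficient conditions for identification under monotonicity. \citet{fh} used a second instrument for the mediator. \citet{liangwu} bounded natural effects among compliers for a binary mediator and outcome with unrestricted confounding, extending \citet{sjolander}. These results cover either assumptions strong enough for point identification or no restriction on confounding. We know of none that says which restrictions are necessary, or that gives sharp bounds on complier mediation effects in between.

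We treat all eight patterns of confounding, each in a structural and a single-world version. We first show that exactly three patterns give point identification. We then obtain the sharp bounds for the others, with one exception, and prove that the exception admits no efficiently computable formula unless $\mathrm{P}=\mathrm{NP}$. The main new results are the necessity statement in Theorem~\ref{thm:point}(b), the bounds in Theorem~\ref{thm:bounds}(c) and (d), and Theorem~\ref{thm:hard}. The other parts adapt known arguments, which we credit where they appear.

Section~\ref{sec:model} sets out the causal models, and Section~\ref{sec:id} states the identification results. Section~\ref{sec:est} concerns estimation, Section~\ref{sec:ill} works through examples, and Section~\ref{sec:conc} discusses limitations. All proofs are in the Appendix.

\section{Notation and Structural Causal Model}\label{sec:model}

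Let $P$ be the distribution of $O$. The variables $A$ and $Z$ are binary, $M\in\{1,\dots,K\}$ with $K\ge2$, and $Y\in[0,1]$. The covariates are arbitrary. The structural equations are
\[
A=f_A(W,U_A),\quad Z=f_Z(W,A,U_Z),\quad M=f_M(W,Z,U_M),\quad Y=f_Y(W,Z,M,U_Y).
\]
They define counterfactuals $Z_a$, $M_z$ and $Y_{z,m}$. Write
\[
S=(Z_0,Z_1),\qquad \bM=(M_0,M_1),\qquad \bY_z=(Y_{z,1},\dots,Y_{z,K}),\qquad \bY=(\bY_0,\bY_1).
\]
We call $S$ the stratum and write $S=c$ for the compliers, who have $Z_1>Z_0$.

A \emph{confounding pattern} is a set $B\subseteq\{ZM,ZY,MY\}$ listing the pairs that may share an unmeasured cause. Given $W$, the errors of an unlisted pair are independent, and the error of a variable that appears in no listed pair is independent of the other two errors jointly. Conditional on $W$, the variables $S$, $\bM$ and $\bY$ are functions of $U_Z$, $U_M$ and $U_Y$, and can themselves serve as these errors. A pattern therefore amounts to the restriction shown in Table~\ref{tab:main}. We call this the \emph{structural} version of the pattern.

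The \emph{single-world} version, in the spirit of \citet{swig}, is weaker. It imposes the same restriction on $(S,M_z,Y_{z,m})$ separately for each $(z,m)$, and says nothing about the joint distribution of outcomes under different interventions.

\begin{table}[h]
\centering\footnotesize
\caption{The eight patterns and what each implies for the complier effects.}\label{tab:main}
\begin{tabular}{llll}
\toprule
Pattern $B$ & Restriction given $W$ & Single-world version & Structural version\\
\midrule
$\emptyset$ & $S,\bM,\bY$ mutually independent & identified & identified\\
$\{ZY\}$ & $\bM\ind(S,\bY)$ & identified & identified\\
$\{ZM\}$ & $\bY\ind(S,\bM)$ & identified & identified\\
$\{MY\}$ & $S\ind(\bM,\bY)$ & Theorem \ref{thm:bounds}(a) & Theorem \ref{thm:bounds}(a)\\
$\{ZY,MY\}$ & $S\ind\bM$ & Theorem \ref{thm:bounds}(a) & Theorem \ref{thm:bounds}(a)\\
$\{ZM,ZY,MY\}$ & none & Theorem \ref{thm:bounds}(a) & Theorem \ref{thm:bounds}(a)\\
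$\{ZM,MY\}$ & $S\ind\bY$ & Theorem \ref{thm:bounds}(b) & Theorem \ref{thm:bounds}(c)\\
$\{ZM,ZY\}$ & $\bM\ind\bY$ & Theorem \ref{thm:bounds}(d) & NP-hard (Theorem \ref{thm:hard})\\
\bottomrule
\end{tabular}
\end{table}

\section{Complier Stochastic Effect Estimands and Identification}\label{sec:id}

\subsection{Estimands and assumptions}

Let $h_{z,m}(W)$ be bounded weights that are known or determined by $P$. Our causal quantity is
\begin{equation}\label{eq:psi}
\psi_h=E\Big\{\sum_{z,m}h_{z,m}(W)\,Y_{z,m}\ \Big|\ S=c\Big\}.
\end{equation}
The CSDE for a stochastic intervention $g$ has $h_{1,m}=g(m\mid W)=-h_{0,m}$. \citet{rsv} take $g$ to be $g_{M|0,W}(m\mid W)=P(M=m\mid A=0,W)$. Another choice is the complier distribution $g_z(m\mid W)=P(M_z=m\mid S=c,W)$. The complier stochastic indirect effect has $h_{1,m}=g_1(m\mid W)-g_0(m\mid W)$ and $h_{0,m}=0$. Controlled direct effects are also of the form \eqref{eq:psi}.

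Every model we consider satisfies the following assumptions.
\begin{enumerate}
\item Randomization: $A\ind(S,\bM,\bY)\mid W$ and $0<P(A=1\mid W)<1$.
\item Exclusion: $A$ enters neither $f_M$ nor $f_Y$.
\item Monotonicity: $Z_1\ge Z_0$.
\item Relevance: $P(S=c)>0$.
\end{enumerate}

For each $z$ there are three strata: the compliers, the stratum $o_z$ that always has $Z=z$, and a \emph{hidden} stratum that never has $Z=z$. Define measures on $\{1,\dots,K\}\times[0,1]$, depending on $W$, by
\[
F_z=P\{Z=z,(M,Y)\in\cdot\mid A=z,W\},\qquad F^o_z=P\{Z=z,(M,Y)\in\cdot\mid A=1-z,W\},
\]
and put $F^c_z=F_z-F^o_z$. As in \citet{ir}, Assumptions 1--3 give
\begin{equation}\label{eq:ir}
\begin{aligned}
F^c_z&=P\{S=c,\ (M_z,Y_{z,M_z})\in\cdot\mid W\},\\
F^o_z&=P\{S=o_z,\ (M_z,Y_{z,M_z})\in\cdot\mid W\}.
\end{aligned}
\end{equation}
The total mass of $F^c_z$ is $\delta(W)=P(S=c\mid W)$. Let $P^c_z$ and $P^o_z$ be the two measures in \eqref{eq:ir} normalized to mass one, with $P^o_z=P^c_z$ when the stratum $o_z$ is empty. For a measure $H$ we write $H[m]=H(\{m\}\times[0,1])$. Thus $g_z(m\mid W)=P^c_z[m]$ is determined by $P$. Values of $W$ with $\delta(W)=0$ contribute nothing to $\psi_h$.

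The \emph{identified set} is the set of values of $\psi_h$ over all models of a given class that generate $P$. Bounds are \emph{sharp} if they are its endpoints.

\subsection{Point identification}

Let $q(z\mid a)=P(Z=z\mid A=a,W)$ and $\mu(a,z,m)=E(Y\mid A=a,Z=z,M=m,W)$.

\begin{theorem}\label{thm:point}
\textup{(a)} Let $B$ be $\emptyset$, $\{ZY\}$ or $\{ZM\}$, in either version. Suppose that $P(M=m\mid A=a,Z=z,W)>0$ whenever $h_{z,m}\neq0$ and $q(z\mid a)>0$. Then
\begin{equation}\label{eq:point}
\psi_h=\frac{E\Big[\sum_{z,m}h_{z,m}\big\{q(z\mid z)\,\mu(z,z,m)-q(z\mid1-z)\,\mu(1-z,z,m)\big\}\Big]}{E\,\delta(W)},
\end{equation}
where a term with $q=0$ is read as zero.

\textup{(b)} Let $B$ be any of the other five patterns, and let $h$ not be almost surely zero. Let $P$ be generated by a structural model with pattern $\emptyset$ in which, almost surely, $0<\delta(W)<1$, $P(M_z=m\mid W)<1$ and $\Var(Y_{z,m}\mid W)>0$ for all $z,m$. Then there are two structural models with pattern $B$ that generate $P$ and have different values of $\psi_h$.
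\end{theorem}

Identification therefore holds exactly when no chain of pairs in $B$ joins $M$ to $Y$. The chain $M$--$Z$--$Y$ is enough to destroy it, because selecting the compliers makes $U_M$ and $U_Y$ dependent. The failure in part (b) affects every nonzero contrast. It occurs at every nondegenerate distribution that shows no sign of confounding, so no check on the data can exclude it.

The three patterns in part (a) imply that the mediator is ignorable among compliers, so their identifiability is in substance due to \citet{yamamoto}. When $\mu$ does not depend on $a$, formula \eqref{eq:point} for the CSDE reduces to that of \citet{rsv}:
\begin{equation}\label{eq:rsv}
\frac{E\big[\delta(W)\sum_m g(m\mid W)\{E(Y\mid Z=1,M=m,W)-E(Y\mid Z=0,M=m,W)\}\big]}{E\,\delta(W)}.
\end{equation}
Under exposure--outcome confounding, $A$ must be kept in the regression.

\subsection{Sharp bounds}

Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, and define the nonnegative loss
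\[
\ell_z(m,y)=h_{z,m}^+(1-y)+h_{z,m}^-\,y.
\]
Let $V_z=P^c_z\vee P^o_z$ and $\Lambda_z=P^c_z\wedge P^o_z$ be the measures whose densities are the pointwise maximum and minimum of the densities of $P^c_z$ and $P^o_z$.

\begin{theorem}\label{thm:bounds}
Consider one of the classes listed below, and let $P$ be generated by some model in that class. The identified set for $\psi_h$ is the interval $[-\overline\psi_{-h},\overline\psi_h]$, where
\begin{equation}\label{eq:upper}
\overline\psi_h=\frac{E\big[\delta(W)\sum_{z}\big\{\sum_m h^+_{z,m}-L_z\big\}\big]}{E\,\delta(W)}
\end{equation}
and $L_z=L_z(W)$ is as follows.

\textup{(a)} For $B=\{MY\}$, $\{ZY,MY\}$ or $\{ZM,ZY,MY\}$, in either version, $L_z=\int\ell_z\,dP^c_z$.

\textup{(b)} For $B=\{ZM,MY\}$ in the single-world version, $L_z=\int\ell_z\,dV_z$.

\textup{(c)} For $B=\{ZM,MY\}$ in the structural version,
\begin{equation}\label{eq:c}
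L_z=\int\ell_z\,dV_z+\max_{m}\ \max_{t\ge0}\Big\{\int_{m'\ne m}\min\{\ell_z(m',y),t\}\,d\Lambda_z(m',y)-t\,(1-V_z[m])\Big\}.
\end{equation}

\textup{(d)} For $B=\{ZM,ZY\}$ in the single-world version, put $G_{z,m}(t)=F_z\{(m,y):\ell_z(m,y)>t\}$. Then
\begin{equation}\label{eq:d}
\delta L_z=\int\ell_z\,dF^c_z+\min_p\ \sum_{m}\sum_{m'\ne m}\int_0^\infty\Big\{F^c_z[m']-p_{m'}\Big(1-\frac{G_{z,m}(t)}{p_m}\Big)\Big\}^+dt.
\end{equation}
The minimum is over probability vectors $p$ with $p_m\ge F_z[m]$ for all $m$, and $0/0=0$.
\end{theorem}

The theorem requires no positivity of the mediator. Part (a) is the worst-case argument of \citet{manski}; see \citet{cai} for controlled direct effects. Once $M$ and $Y$ are confounded, ruling out exposure--mediator confounding does not narrow these bounds.

Ruling out exposure--outcome confounding can narrow them. In parts (b) and (c) the stratum is independent of the counterfactual outcomes, so membership of $c$ rather than $o_z$ acts as a binary instrument for the mediator. Part (b) is the envelope bound of \citet{manski} and \citet{kitagawa}. Part (c) solves the problem with a binary instrument and joint independence, for any number of treatment levels, any bounded outcome and any linear contrast of means. For $K=2$ it recovers the bounds of \citet{bp} and their extension to continuous outcomes by \citet{kitagawa}. For categorical variables, \citet{song} characterize the model by linear inequalities and obtain the bounds by linear programming. \citet{boush} show that expressing such bounds as an extremum of linear terms requires exponentially many terms in the number of outcome levels. Formula \eqref{eq:c} is not of that form, and for a discrete outcome it is evaluated by sorting the values of $\ell_z$.

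Part (d) covers the case in which the analyst trusts that $M$ and $Y$ are unconfounded but makes no such claim about the exposure. It applies the trimming argument of \citet{hm} within each mediator level and then optimizes over the distribution $p$ of $M_z$. If the hidden stratum is empty, $p$ is known. For a binary mediator, $p_{m'}=1-p_m$, and the expression in braces is $p_m+G_{z,m}(t)/p_m$ plus a term free of $p$. The minimization is then a convex problem in one variable. Under full compliance and positivity the interval reduces to a point.

\subsection{The remaining case}

One would like a similar formula for the structural version of $\{ZM,ZY\}$, in which the only restriction is $U_M\ind U_Y\mid W$. The following family shows why none should be expected.

Let $\omega$ be a probability vector with $K$ positive entries. Define a distribution $P_\omega$ with no covariates, $P(A=1)=1/2$, $P(Z=1\mid A=0)=0$ and $P(Z=1\mid A=1)=1/K$, as follows.
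\begin{itemize}
\item Given $A=0$, $M$ is uniform and $Y$ is an independent Bernoulli$(1-1/K)$ variable.
\item Given $A=1$ and $Z=0$, $M$ is uniform and $Y=1$.
\item Given $A=1$ and $Z=1$, $M$ has distribution $\omega$ and $Y=1$.
\end{itemize}
Both $g_{M|0,W}$ and $g_0$ are then uniform. Let $\sigma(\omega)$ be the smallest number of nonzero entries in a nonnegative $K\times K$ matrix with row sums $\omega_i$ and column sums $1/K$.

\begin{theorem}\label{thm:hard}
In the structural version of $\{ZM,ZY\}$, the sharp lower bound at $P_\omega$ on the CSDE with $g=g_{M|0,W}$ is
\[
\frac{\sigma(\omega)}{K^2}+\frac1K-1.
\]
Consequently, it is NP-hard to approximate the sharp lower bound on the CSDE to within $1/(3K^2)$. This holds with no covariates, a binary outcome, positivity of the mediator, and cell probabilities that are fractions with denominators bounded by a polynomial in $K$.
\end{theorem}

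Causal bounds are known to be NP-hard when the graph is allowed to grow \citep{zaffalon}, and \citet{bellot} studies when one linear program suffices to compute them. In Theorem~\ref{thm:hard} the graph is fixed, has four vertices, and only the number of mediator levels grows. The last step of our proof, from a partition problem to a sparse coupling, is of a kind familiar from minimum-entropy couplings \citep{kss}.

The bounds of Theorem~\ref{thm:bounds}(d) remain valid in the structural version, but need not be sharp. At $P_\omega$ they give the lower bound $2/K-1$, which is sharp only when $\omega$ is uniform. For small $K$ and a discrete outcome, the sharp bounds can be found by polynomial programming \citep{duarte}.

\section{Estimators}\label{sec:est}

The parameter \eqref{eq:point} can be estimated without treating the stochastic intervention as known. The construction is the standard cross-fitted one-step estimator \citep{dml}, which \citet{levis} apply to instrumental variable bounds.

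Let $X$ be the vector with entries $I(Z=z,M=m)$ and $YI(Z=z,M=m)$. Put $x_a(W)=E(X\mid A=a,W)$, $x=(x_0,x_1)$ and $e(a\mid W)=P(A=a\mid W)$. Entries that vanish by design are dropped. For the direct and indirect effects defined with $g_{M|0,W}$, $g_0$ or $g_1$, the parameter has the form $\Psi=E\Phi(x(W))/E\delta(W)$, with $\Phi$ rational and $\delta$ linear in $x$. So do the bounds on the CSDE in Theorem~\ref{thm:bounds}(a). Define
\[
\phi_\Phi(O)=\Phi(x(W))+\frac{\nabla_A\Phi(x(W))^\top\{X-x_A(W)\}}{e(A\mid W)},
\]
where $\nabla_a$ is the gradient in $x_a$, and define $\phi_\delta$ in the same way. Split $n$ independent observations into a fixed number of folds of comparable size. On each fold, evaluate $\phi_\Phi$ and $\phi_\delta$ using estimates $\hat x$ and $\hat e$ fitted to the other folds. Let $\hat\Psi$ be the ratio of the two sample means.

\begin{proposition}\label{prop:est}
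Suppose that $e$ and $\hat e$ are bounded away from zero, and that $x$ and $\hat x$ take values in a bounded convex set on which $\Phi$ and its first two derivatives are bounded. Suppose also that, in $L_2(P)$, $\|\hat e-e\|=o_P(1)$ and $\|\hat x-x\|(\|\hat x-x\|+\|\hat e-e\|)=o_P(n^{-1/2})$. Then $\sqrt n(\hat\Psi-\Psi)$ converges in distribution to $N(0,\Var D)$, where
\[
D=(\phi_\Phi-\Psi\phi_\delta)/E\delta(W)
\]
is the efficient influence curve in the nonparametric model.
\end{proposition}

\section{Numerical Illustration}\label{sec:ill}

In these examples there are no covariates, $K=2$, $A$ is a fair coin and $g$ is uniform. All values are exact.

\medskip\noindent\textit{Exposure--outcome confounding.}
Let half the population be compliers and half never-takers. Let $M_0=M_1$ be an independent fair coin, and let $Y_{z,m}=I(S=c)$. The pattern is $\{ZY\}$ and all causal effects are zero, as \eqref{eq:point} confirms. However, $E(Y\mid Z=1,M)=1$ and $E(Y\mid Z=0,M)=1/3$, so \eqref{eq:rsv} equals $2/3$. This distribution lies outside the statistical model of \citet{rsv}. It satisfies the assumptions of Theorem~1 in the arXiv version of \citet{rwd}, whose formula also gives $2/3$.

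\medskip\noindent\textit{Confounding that leaves no trace.}
Let $M_0$, $M_1$ and $J$ be independent and uniform on $\{1,2\}$. Put $Y_{0,m}=0$ and $Y_{1,m}=I(J=m)$. Let a subject be a complier if $M_1=J$ and a never-taker otherwise. The pattern is $\{ZM,ZY\}$. In the observed data, $Y=Z$ and $M$ is independent of $(A,Z)$. Both \eqref{eq:point} and \eqref{eq:rsv} equal $1$, but the CSDE is $1/2$. The factorization and the five listed assumptions of \citet{rsv} all hold here. Their result must therefore be read with a further restriction on the errors, such as mutual independence.

\medskip\noindent\textit{Width of the bounds.}
Let 80\% of subjects be compliers and the rest never-takers. Let $M$ be uniform given $(A,Z)$, and let $Y$ be Bernoulli$(0.2+0.6Z)$ given $(A,Z,M)$. The CSDE is $0.6$ under the three identified patterns. Its identified set is $[0.45,0.8]$ under the single-world version of $\{ZM,ZY\}$, and $[-0.2,0.8]$ under every pattern containing $MY$.

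\medskip\noindent\textit{The stratum as an instrument.}
Let $P^c_z$ be uniform on $\{(1,0),(2,1)\}$ and $P^o_z$ uniform on $\{(1,1),(2,1)\}$. The sharp lower bound on $E(Y_{z,1}+Y_{z,2}\mid S=c)/2$ is $1/4$ with unrestricted confounding. Under $\{ZM,MY\}$ it rises to $1/2$ in the single-world version and to $3/4$ in the structural version.

\section{Conclusion}\label{sec:conc}

With one instrument, complier stochastic direct and indirect effects are identified when there is no mediator--outcome confounding and the exposure is confounded with at most one of the mediator and the outcome. No weaker pattern of restrictions suffices. Theorems~\ref{thm:point} and~\ref{thm:bounds} give the identified set in fifteen of the sixteen classes of Table~\ref{tab:main}, and Theorem~\ref{thm:hard} shows that computing it in the sixteenth is NP-hard.

The hardness result concerns growing $K$. It does not exclude a closed form for the structural version of $\{ZM,ZY\}$ with a binary mediator, and we have not found one. We have also assumed monotonicity, a bounded outcome and finitely many mediator levels. Finally, the bounds in Theorem~\ref{thm:bounds}(b)--(d) are not smooth in $P$, so Proposition~\ref{prop:est} does not provide inference for them.

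\appendix

\section{Identification proof}

In Appendices A and B we condition on $W$ and omit it from the notation. A model is specified by the joint distribution of $(S,\bM,\bY)$, with $A$ drawn independently from its observed distribution. It generates $P$ if and only if \eqref{eq:ir} holds for both values of $z$.

\begin{proof}[Proof of Theorem \ref{thm:point}(a)]
Under each of the three patterns, either $M_z\ind(S,Y_{z,m})$ or $Y_{z,m}\ind(S,M_z)$. In both cases $Y_{z,m}\ind M_z$ given the event $\{Z_a=z\}$, which is determined by $S$. By Assumption 1 and positivity,
\[
\mu(a,z,m)=E(Y_{z,m}\mid Z_a=z,M_z=m)=E(Y_{z,m}\mid Z_a=z).
\]
Hence $q(z\mid a)\mu(a,z,m)=E\{Y_{z,m}I(Z_a=z)\}$. Monotonicity gives
\[
I(Z_z=z)-I(Z_{1-z}=z)=I(S=c),
\]
so the expression in braces in \eqref{eq:point} equals $E\{Y_{z,m}I(S=c)\}$. Multiply by $h_{z,m}$, sum, average over $W$, and divide by $E\delta(W)$.
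\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}(b)]
In a model with pattern $\emptyset$, the distribution $P$ depends on $\bY$ only through the marginal distributions of its coordinates. We may therefore take these coordinates to be independent. This model belongs to every class, and it is the first of our two models.

Suppose that $MY\in B$. Replace $Y_{z,m}$ by $I(h_{z,m}>0)$ whenever $M_z\ne m$. This preserves \eqref{eq:ir} and $S\ind(\bM,\bY)$, so the new model has pattern $\{MY\}$ and hence pattern $B$. The nondegeneracy conditions imply that $\psi_h$ strictly increases.

Suppose instead that $B=\{ZM,ZY\}$. Let $\pi_s=P(S=s)$, and put
\[
k=\sum_{z,m}h_{z,m}\,I(M_z\ne m)\,(Y_{z,m}-EY_{z,m}).
\]
Choose a constant $\tau>0$ with $|\tau k|\le1$. Keep the distribution of $(\bM,\bY)$, so that $\bM\ind\bY$, and redraw $S$ with
\[
P(S=s\mid\bM,\bY)=\pi_s\big[1+\tau k\{I(s=c)-\delta\}\big].
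\]
These numbers are nonnegative and sum to one.

On the event $\{M_z\ne m\}$, neither $(M_0,Y_{0,M_0})$ nor $(M_1,Y_{1,M_1})$ involves the coordinate $Y_{z,m}$. That coordinate is independent of $\bM$ and of the other coordinates of $\bY$. It follows that $E\{k\,\varphi(M_{z'},Y_{z',M_{z'}})\}=0$ for every bounded $\varphi$ and each $z'$. Thus \eqref{eq:ir} is preserved. On the other hand, $E\{I(S=c)\sum_{z,m}h_{z,m}Y_{z,m}\}$ increases by
\[
\tau\,\delta(1-\delta)\sum_{z,m}h_{z,m}^2\,P(M_z\ne m)\Var(Y_{z,m}).
\]
This has positive expectation over $W$, so $\psi_h$ changes.
\end{proof}

\section{Proof of the sharp bounds}

\subsection{Reduction to one exposure level}

Since $h_{z,m}y=h^+_{z,m}-\ell_z(m,y)$, the value of $\psi_h$ in any model is given by \eqref{eq:upper} with $L_z$ replaced by
\[
R_z=E\Big\{\sum_m\ell_z(m,Y_{z,m})\ \Big|\ S=c\Big\}.
\]
For each class we show that $R_z\ge L_z$, and construct a model with equality for both values of $z$. Replacing $h$ by $-h$ then gives the lower endpoint. Where $\delta=0$ we keep the model that generated $P$.

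In parts (b)--(d) we construct the distribution of $(M_z,\bY_z)$ given $S$ for each $z$, and make the two constructions independent given $S$. This preserves the single-world restrictions, each of which involves one value of $z$. It also gives $\bY\ind S$ whenever $\bY_0\ind S$ and $\bY_1\ind S$.

All constructions can be made measurable in $W$. The only steps that are not explicit select a point from a nonempty compact subset of Euclidean space that depends measurably on $W$.

We now fix $z$ and drop it from $\ell,F,F^c,P^c,P^o,V,\Lambda,G,R$ and $L$. Let $y^*_m=I(h_{z,m}>0)$, so that $\ell(m,y_m^*)=0$. Put $\kappa_m=1-V[m]$. For a measure $H$, write $H(m,\cdot)$ for the measure $H(\{m\}\times\cdot)$ on $[0,1]$.

\subsection{Parts (a) and (b)}

For part (a), $\sum_m\ell(m,Y_{z,m})\ge\ell(M_z,Y_{z,M_z})$, so $R\ge\int\ell\,dP^c$. To obtain equality, take any model of the class that generates $P$, and replace $Y_{z,m}$ by $y^*_m$ whenever $M_z\ne m$. The new $Y_{z,m}$ is a function of $M_z$ and the old $Y_{z,m}$. Hence \eqref{eq:ir} and the restriction of the class are preserved.

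For part (b), $Y_{z,m}$ has the same distribution $Q_m$ in every stratum. By \eqref{eq:ir}, $Q_m$ dominates both $P^c(m,\cdot)$ and $P^o(m,\cdot)$, so it dominates $V(m,\cdot)$. This gives $\kappa_m\ge0$ and $R\ge\int\ell\,dV$.

Conversely, let $Q_m$ be $V(m,\cdot)$ plus an atom of mass $\kappa_m$ at $y^*_m$. In stratum $s\in\{c,o\}$, draw $(M_z,Y_{z,M_z})$ from $P^s$. For each $m\ne M_z$, draw $Y_{z,m}$ from
\[
\{Q_m-P^s(m,\cdot)\}/(1-P^s[m]).
\]
In the hidden stratum, draw $Y_{z,m}$ from $Q_m$ and choose $M_z$ arbitrarily. Then $Y_{z,m}$ has distribution $Q_m$ in every stratum, and $R=\int\ell\,dV$.

\subsection{Part (c)}

\begin{lemma}\label{lem:couple}
Let $\alpha$ and $\beta$ be nonnegative vectors with the same sum $r$, and suppose that $\alpha_m+\beta_m\le r$ for all $m$. Then some nonnegative matrix with zero diagonal has row sums $\alpha$ and column sums $\beta$.
\end{lemma}

\begin{proof}
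By the supply--demand theorem \citep{gale}, such a matrix exists if every set of rows has total mass at most that of the columns to which it may send mass. A single row $m$ may use columns of total mass $r-\beta_m\ge\alpha_m$. A set of two or more rows may use every column.
\end{proof}

\noindent\textit{Validity.}
The vector $\bY_z$ has the same distribution in every stratum. Draw it from this distribution. Then draw $M^c$ and $M^o$ from the conditional distributions of $M_z$ given $\bY_z$ in strata $c$ and $o_z$. If $o_z$ is empty, take $M^o=M^c$. With $Y^s=Y_{z,M^s}$, the pair $(M^s,Y^s)$ has distribution $P^s$.

Let $H$ be the distribution of $(M^c,Y^c)$ restricted to the event $\{M^c=M^o\}$. On that event $Y^c=Y^o$, so $H\le\Lambda$. Since $\ell\ge0$,
\begin{equation}\label{eq:loss}
\sum_m\ell(m,Y_{z,m})\ge\ell(M^c,Y^c)+I(M^o\ne M^c)\,\ell(M^o,Y^o).
\end{equation}
Taking expectations and using $P^c+P^o=V+\Lambda$ gives
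\begin{equation}\label{eq:gap}
R\ge\int\ell\,dV+\int\ell\,d(\Lambda-H).
\end{equation}

Fix $m$. The event $\{M^c=m\}\cup\{M^o=m\}$ has probability $P^c[m]+P^o[m]-H[m]\ge V[m]$, and it is disjoint from $\{M^c=M^o\ne m\}$. Hence $\sum_{m'\ne m}H[m']\le\kappa_m$, and in particular $\kappa_m\ge0$. For every $t\ge0$,
\[
\int\ell\,d(\Lambda-H)\ge\int_{m'\ne m}\min(\ell,t)\,d(\Lambda-H)\ge\int_{m'\ne m}\min(\ell,t)\,d\Lambda-t\kappa_m.
\]
Together with \eqref{eq:gap}, this proves $R\ge L$.

\medskip\noindent\textit{Attainment.}
We choose a measure $H\le\Lambda$ and put
\[
\alpha_m=P^c[m]-H[m],\qquad \beta_m=P^o[m]-H[m],\qquad r=1-\sum_mH[m].
\]
There are two cases.

Suppose first that $\sum_{m'\ne m}\Lambda[m']\le\kappa_m$ for every $m$. Take $H=\Lambda$. Then $\alpha_m+\beta_m=V[m]-\Lambda[m]\le r$ for every $m$. Also $\int\ell\,d(\Lambda-H)=0$, which is the value of the expression in braces in \eqref{eq:c} at $t=0$.

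Otherwise, choose $m$ with $\sum_{m'\ne m}\Lambda[m']>\kappa_m$. Let $H=\Lambda$ at level $m$. On the other levels, let $H$ be the part of $\Lambda$ of mass $\kappa_m$ on which $\ell$ is largest. That is, for a suitable $t\ge0$, take $H=\Lambda$ on $\{\ell>t\}$, $H=0$ on $\{\ell<t\}$, and a constant fraction of $\Lambda$ on $\{\ell=t\}$. Then
\[
\int\ell\,d(\Lambda-H)=\int_{m'\ne m}\min(\ell,t)\,d\Lambda-t\kappa_m.
\]
Moreover $r=1-\Lambda[m]-\kappa_m=V[m]-\Lambda[m]=\alpha_m+\beta_m$. The numbers $\alpha_j+\beta_j$ sum to $2r$, so none of the others exceeds $r$.

In both cases Lemma~\ref{lem:couple} applies, and the right side of \eqref{eq:gap} is at most $L$. We now couple $P^c$ and $P^o$. With probability $1-r$, draw a common value $(M^c,Y^c)=(M^o,Y^o)$ from the normalized $H$. With probability $r$, draw $M^c\ne M^o$ from the normalized matrix of Lemma~\ref{lem:couple}, and draw $Y^s$ given $M^s$ according to $P^s-H$.

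Set $Y_{z,M^c}=Y^c$ and $Y_{z,M^o}=Y^o$. These assignments agree when $M^c=M^o$. Set every other coordinate $Y_{z,j}$ equal to $y^*_j$. Draw $S$ independently, and let $M_z=M^c$ for compliers and $M_z=M^o$ for all other subjects. Then $\bY_z\ind S$, equation \eqref{eq:ir} holds, and \eqref{eq:loss} is an equality. Hence $R\le L$, and so $R=L$.

\subsection{Part (d)}

\noindent\textit{Validity.}
Let $p_m=P(M_z=m)$, so that $p_m\ge F[m]$. Since $Y_{z,m}\ind M_z$,
\[
P\{\ell(m,Y_{z,m})>t\}\ge G_m(t)/p_m.
\]
For $m'\ne m$, a second use of independence gives
\begin{align}
P\{S=c,M_z=m',\ell(m,Y_{z,m})>t\}
&\ge\big[F^c[m']-P\{M_z=m',\ell(m,Y_{z,m})\le t\}\big]^+\notag\\
&\ge\big[F^c[m']-p_{m'}\{1-G_m(t)/p_m\}\big]^+.\label{eq:trim}
\end{align}
Integrate over $t$ and sum over $m$ and $m'\ne m$. The terms with $m'=m$ contribute $\int\ell\,dF^c$, so $\delta R\ge\delta L$.

The objective in \eqref{eq:d} is continuous on the compact set of admissible $p$. Indeed, either $G_m\equiv0$ or $p_m\ge F[m]>0$, and the integrand vanishes for $t\ge|h_{z,m}|$. The minimum is therefore attained.

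\medskip\noindent\textit{Attainment.}
Fix any admissible $p$. In strata $c$ and $o_z$, distribute $(M_z,Y_{z,M_z})$ according to \eqref{eq:ir}. The hidden stratum has probability $\sum_m(p_m-F[m])$. Within it, give mass $p_m-F[m]$ to the point $(m,y^*_m)$. Then $M_z$ has distribution $p$.

Let $Q_m$ be the distribution of $Y_{z,M_z}$ given $M_z=m$, or a point mass at $y^*_m$ if $p_m=0$. Under $Q_m$, the event $\{\ell(m,y)>t\}$ has probability $G_m(t)/p_m$. Since $\ell(m,\cdot)$ is monotone, there is a map $T_m$ that sends the uniform distribution on $(0,1)$ to $Q_m$ and makes $\ell(m,T_m(\cdot))$ nondecreasing. One may take the quantile function of $Q_m$ or its reflection.

Given $M_z=m'$, draw $\xi$ uniformly from $(0,F^c[m']/p_{m'})$ for compliers, and uniformly from the rest of $(0,1)$ for other subjects. Then $\xi$ is uniform on $(0,1)$ given $M_z$. For $m\ne M_z$, set $Y_{z,m}=T_m(\xi)$. The distribution of $Y_{z,m}$ is now $Q_m$ given every value of $M_z$, so $Y_{z,m}\ind M_z$.

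On $\{M_z\ne m\}$ we have $\ell(m,Y_{z,m})>t$ exactly when $\xi>1-G_m(t)/p_m$, up to a null set. Hence equality holds throughout \eqref{eq:trim}. Taking $p$ to be a minimizer gives $R=L$.

\subsection{Intermediate values}

In parts (a)--(c), each restriction says that some vector is independent of $S$. The distribution of $S$ is fixed by $P$, so mixtures of models in the class that generate $P$ remain in the class. Since $\psi_h$ is linear under such mixtures, the identified set is an interval.

In part (d), the same argument applies once the distributions of $M_0$ and $M_1$ given $W$ are fixed. Each admissible choice of these distributions therefore yields a nonempty closed interval of values. Move linearly from a choice that attains the lower endpoint to one that attains the upper endpoint. By dominated convergence, the endpoints of these intervals move continuously. Their union is therefore all of $[-\overline\psi_{-h},\overline\psi_h]$. This completes the proof of Theorem~\ref{thm:bounds}. \qed

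\section{Proof of the hardness result}

\noindent\textit{Lower bound.}
Take a model with $\bM\ind\bY$ that generates $P_\omega$. There are no always-takers, $\delta=1/K$, and $M_0$ is uniform in both strata. By \eqref{eq:ir}, $Y_{0,M_0}$ is $0$ for compliers and $1$ for never-takers. Put $C_j=1-Y_{0,j}$. Then
\[
I(S=c)=C_{M_0}\quad\text{almost surely}.
\]
By independence, the distribution of $C_j$ equals its distribution given $M_0=j$, which is Bernoulli$(1/K)$. It follows that
\[
P(S=c\mid\bY)=\frac1K\sum_jC_j,\qquad P(S=c\mid\bM)=\frac1K.
\]
The second identity shows that $M_1$ has the same distribution in the population as among compliers, namely $\omega$. Thus $\rho_{ij}=P(M_1=i,M_0=j)$ has row sums $\omega_i$ and column sums $1/K$. Let $n_i$ be the number of nonzero entries in row $i$.

Every complier has $Y_{1,M_1}=1$, so
\[
\rho_{ij}\,P(C_j=1,\,Y_{1,i}<1)\le P(S=c,\,Y_{1,M_1}<1)=0.
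\]
Hence $Y_{1,i}\ge C_j$ almost surely whenever $\rho_{ij}>0$. Using the formula for $P(S=c\mid\bY)$, we obtain
\[
E(Y_{1,i}\mid S=c)=\sum_jE(Y_{1,i}C_j)\ge\frac{n_i}{K},\qquad
E(Y_{0,i}\mid S=c)=1-\sum_jE(C_iC_j)\le1-\frac1K.
\]
Averaging over $i$ shows that the CSDE is at least $\sum_in_i/K^2+1/K-1$, and $\sum_in_i\ge\sigma(\omega)$.

\medskip\noindent\textit{Attainment.}
Let $\rho$ be a matrix that attains $\sigma(\omega)$. Draw $(M_1,M_0)$ from $\rho$, and independently draw $J$ uniformly from $\{1,\dots,K\}$. Put
\[
Y_{0,j}=I(J\ne j),\qquad Y_{1,i}=I(\rho_{iJ}>0).
\]
Let the subject be a complier if $M_0=J$ and a never-taker otherwise. Then $\bM\ind\bY$ and $S\ind\bM$. Compliers have $Y_{1,M_1}=1$ and $Y_{0,M_0}=0$, and never-takers have $Y_{0,M_0}=1$. The model therefore generates $P_\omega$. Since $J$ is uniform among compliers, both inequalities above are equalities.

\medskip\noindent\textit{Reduction.}
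An instance of \textsc{3-Partition} consists of integers $s_1,\dots,s_{3r}$, each strictly between $N/4$ and $N/2$, with sum $rN$. It asks whether they can be divided into $r$ groups, each with sum $N$. The problem is NP-complete even when $N$ is bounded by a polynomial in $r$ \citep{gj}. Put
\[
K=3r+1,\qquad \omega_i=\frac{s_i}{KN}\quad(i\le3r),\qquad \omega_K=\frac{2r+1}{K}.
\]
In any matrix with the required margins, row $K$ has at least $2r+1$ nonzero entries and every other row has at least one. Hence $\sigma(\omega)\ge5r+1$.

Equality holds exactly when row $K$ fills $2r+1$ columns completely and each other row lies in one of the remaining $r$ columns. This is possible if and only if the instance has a solution. Consecutive values of $\sigma(\omega)$ change the bound by $1/K^2$, so an approximation within $1/(3K^2)$ decides the instance. \qed

\section{Proof of Proposition \ref{prop:est}}

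Condition on the folds used for fitting, and let $\hat\phi_\Phi$ be the fitted version of $\phi_\Phi$. Then
\begin{align*}
E\hat\phi_\Phi-E\Phi(x)={}&E\Big\{\Phi(\hat x)-\Phi(x)+\sum_a\nabla_a\Phi(\hat x)^\top(x_a-\hat x_a)\Big\}\\
&+\sum_aE\Big[\Big\{\frac{e(a\mid W)}{\hat e(a\mid W)}-1\Big\}\nabla_a\Phi(\hat x)^\top(x_a-\hat x_a)\Big].
\end{align*}
The first term is $O(\|\hat x-x\|^2)$ by Taylor's theorem. The second is $O(\|\hat x-x\|\,\|\hat e-e\|)$ by the Cauchy--Schwarz inequality. Both are $o_P(n^{-1/2})$.

The boundedness conditions also give $\|\hat\phi_\Phi-\phi_\Phi\|=o_P(1)$. By Chebyshev's inequality on each fold, the sample means of $\hat\phi_\Phi$ and $\phi_\Phi$ differ by $o_P(n^{-1/2})$. The same holds for $\delta$, and the delta method gives the stated limit.

Along a submodel with bounded score $u$, the derivative of $x_a(W)$ is $E[\{X-x_a(W)\}u\mid A=a,W]$. By the chain rule, the derivative of $E\Phi(x(W))$ is $E(\phi_\Phi u)$, and that of $\Psi$ is $E(Du)$. Since $ED=0$, the function $D$ is the efficient influence curve in the nonparametric model. \qed

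\end{document}
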